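\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ga}{\Gamma}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
\large\bf CONFIGURATION SPACES OF GRAPHS:\\
FORGETTING A POINT AND SHORTENING THE GAPS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The collision-free positions of $N$ robots on a network of tracks form
the configuration space of a graph. Ghrist proved that this space is
aspherical and that, unless the graph is a circle, it deformation
retracts to a complex of dimension at most the number of essential
vertices. We give short proofs of both statements. The first uses only
covering spaces and the Mayer--Vietoris and Hurewicz theorems: the
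injectivity on fundamental groups that it needs comes from forgetting
one point. The second is an explicit retraction governed by a single
real parameter. It follows that graph braid groups are torsion-free.
\end{abstract}

\section{Configuration Spaces in Motion Planning}

\subsection{Background}

Suppose that $N$ vehicles share a system of tracks. Model the tracks by
a \emph{graph} $\Ga$, that is, a finite CW complex of dimension at most
one, with loops and multiple edges allowed. Planning a motion without
collisions then amounts to choosing a path in
\[
 \Cs^N(\Ga):=\{x\in\Ga^N : x_i\neq x_j \mbox{ for } i\neq j\}.
\]
Vehicles can change their order only by using junctions, so one expects
the junctions to control the topology of this space.

Ghrist \cite[Theorems 3.1 and 3.3]{Ghr01} made this precise. Call a
vertex \emph{essential} if its valency is at least three, and let $V$
be the number of such vertices. Then every component of $\Cs^N(\Ga)$ is
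a $K(\pi_1,1)$. Moreover, if $\Ga$ is connected and not a circle,
$\Cs^N(\Ga)$ deformation retracts to a subcomplex of dimension at most
$V$. We prove these statements as Theorems~\ref{thm_Asph}
and~\ref{thm_Ret}. The two proofs are independent of each other.

\subsection{Graphs and Their Models}

Ghrist treats trees first, by analyzing how discs meet the set of
configurations that occupy a given vertex, and then cuts a general
graph open to a tree. The proofs of asphericity usually quoted today
are those of Abrams \cite{Abr00} and \'Swi\k{a}tkowski \cite{Swi01}.
They replace the configuration space by a cube complex, verify Gromov's
link condition, and apply the Cartan--Hadamard theorem. Abrams also
obtains a graph-of-groups decomposition.

Our proof of asphericity needs no model and no curvature. It starts
from the decomposition of the configuration space at one vertex, which
is well known in several forms: see \cite{Ghr01,ADK20,ABGM21} and
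\cite[Proposition 3.1]{An26}. Knudsen asks, after Theorem 3.15 of his
survey \cite{Knu24}, for a deduction of asphericity from the local
picture at a vertex. The obstacle is to show that the pieces inject on
$\pi_1$. We do this by forgetting the point nearest the vertex, which
reduces the question from $N$ points to $N-1$. A related observation,
that forgetting a point undoes its insertion at a leaf, appears in
\cite[\S2.1]{CL18}. The pieces are then assembled by a variant of
Whitehead's gluing theorem \cite{Whi39}, which we prove in full.

The dimension bound has been reproved by cubical retractions
\cite{Swi01,Lut14,CL18}, by discrete Morse theory \cite{FS05}, and by
cellular stratified spaces \cite{FMT15}. The complex onto which we
retract is \'Swi\k{a}tkowski's, in L\"utgehetmann's labeled version.
The closest construction is that of Chettih and L\"utgehetmann
\cite[\S2.1]{CL18}, who also rescale the gaps between points, using one
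parameter for each half-edge. We cut all gaps down to one common size,
in the spirit of the classical retraction of the complement of a
subcomplex onto the dual complex. This formula and the induction in
Theorem~\ref{thm_Asph} are the two steps that we believe to be new.

Two points on the Y-shaped graph already show the plan of the first
proof. The configurations in which the center is vacant form twelve
contractible pieces. The remaining ones form six intervals, each with a
neighborhood that is the product of the interval with a small Y. Each
such neighborhood joins three of the twelve pieces. For a general graph
the pieces are no longer contractible, but we shall see that their
lifts to the universal cover are.

\section{Configuration spaces of punctured graphs}

Give every edge of $\Ga$ length one, and let $d$ be the path metric,
infinite between different components. A \emph{punctured graph} $G$ is
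the complement in $\Ga$ of a possibly empty set of vertices; the
vertices of $G$ are those that remain. A space is \emph{aspherical} if
$\pi_k$ vanishes for all $k\geq2$ at every basepoint. A map is
\emph{$\pi_1$-injective} if it is injective on $\pi_1$ at every
basepoint. The space $\Cs^0(G)$ is a point.

Fix $N\geq1$ and a vertex $v$ of $G$. Let $U$ be the open ball of
radius $1/2$ about $v$. It is a cone, and $U-v$ is a disjoint union of
open intervals. Write
\[
 A:=\Cs^N(G-v),\qquad Y:=\Cs^{N-1}(G-v),
\]
and let $f_n:\Cs^N(G)\to\Cs^{N-1}(G)$ forget the point $x_n$. Let
$B_n\subset\Cs^N(G)$ consist of the configurations in which $x_n$ lies
in $U$ and is strictly nearer to $v$ than every other $x_i$.

\begin{lemma}\label{lem_Decomp}
The sets $B_1,\dots,B_N$ are open and disjoint, and together with the
open set $A$ they cover $\Cs^N(G)$. There are homeomorphisms
\[
 B_n\cong Y\times U,\qquad A\cap B_n\cong Y\times(U-v),
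\]
under which $f_n$ becomes the projection to $Y$.
\end{lemma}

\begin{proof}
The first sentence is immediate, since $x_n=v$ implies $x\in B_n$. If
$x\in B_n$, then no other point is at $v$, so $f_n(x)\in Y$. Given
$y\in Y$, the positions of $x_n$ which complete $y$ to an element of
$B_n$ form the open ball about $v$ of radius
\[
 \rho(y):=\min\{1/2,\ d(v,y_1),\dots,d(v,y_{N-1})\}>0 .
\]
The function $\rho$ is continuous. Dilating this ball from $v$ by the
factor $1/(2\rho(y))$ identifies it with $U$ and gives both
homeomorphisms.
\end{proof}

The next lemma is the variant of Whitehead's theorem mentioned above;
compare \cite[Theorem 1B.11]{Hat02}.

\begin{lemma}\label{lem_Glue}
Let $X$ be an open subset of a finite polyhedron, covered by open sets
$A$ and $B$. Suppose that $A$, $B$ and $A\cap B$ are aspherical, and
that $B\to X$ and $A\cap B\to X$ are $\pi_1$-injective. Then $A\to X$
is $\pi_1$-injective and $X$ is aspherical.
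\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Let $\wt A$ and $\wt B$ be the
preimages of $A$ and $B$ in the universal cover $\wt X$. An open subset
of $X$ includes $\pi_1$-injectively exactly when all components of its
preimage are simply connected. So the components of $\wt B$ and of
$\wt A\cap\wt B$ are simply connected.

Let $A_0$ be a component of $\wt A$, and let $E\to A_0$ be its
universal cover, with fiber $F$. The open set
$R:=\wt B\cup(\wt A-A_0)$ satisfies $A_0\cup R=\wt X$, and $A_0\cap R$
is a union of components of $\wt A\cap\wt B$. Thus $E$ is trivial over
$A_0\cap R$, and we may glue it to $R\times F$ to obtain a covering of
$\wt X$. Every covering of $\wt X$ is trivial, so $E$ is trivial. Since
$E$ is connected, $F$ is a point and $A_0$ is simply connected. This
proves that $A\to X$ is $\pi_1$-injective.

Every component of $\wt A$, $\wt B$ or $\wt A\cap\wt B$ is now a simply
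connected cover of an aspherical space. By the Hurewicz theorem it has
no homology in positive degrees. The Mayer--Vietoris sequence
\[
 H_k(\wt A)\oplus H_k(\wt B)\longrightarrow H_k(\wt X)
 \longrightarrow H_{k-1}(\wt A\cap\wt B)
\]
gives $H_k(\wt X)=0$ for $k\geq2$. By Hurewicz again, all homotopy
groups of $\wt X$ vanish.
\end{proof}

\begin{thm}\label{thm_Asph}
For every punctured graph $G$ and every $N\geq0$, the space $\Cs^N(G)$
is aspherical, and the inclusion $\Cs^N(G-v)\to\Cs^N(G)$ is
$\pi_1$-injective for every vertex $v$ of $G$. In particular, for any
graph $\Ga$, each component of $\Cs^N(\Ga)$ is a $K(\pi_1,1)$.
\end{thm}

\begin{proof}
Induct on the sum of $N$ and the number of vertices of $G$. The case
$N=0$ is trivial. If $G$ has no vertices, it is a disjoint union of open
intervals, and each component of $\Cs^N(G)$ is a product of open
simplices.

Otherwise let $v$ be any vertex of $G$, and put
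$B:=B_1\sqcup\dots\sqcup B_N$. By induction, $A$ and $Y$ are aspherical
and the inclusion $Y\to\Cs^{N-1}(G)$ is $\pi_1$-injective. Let $Z$ be a
component of $B_n$ or of $A\cap B_n$. By Lemma~\ref{lem_Decomp}, $Z$ is
the product of a component of $Y$ with a contractible space. So $Z$ is
aspherical, and the left-hand map in the commutative square
\[
 \begin{array}{ccc}
 Z & \longrightarrow & \Cs^N(G)\\[3pt]
 {\scriptstyle f_n}\big\downarrow\phantom{\scriptstyle f_n} & &
 \phantom{\scriptstyle f_n}\big\downarrow{\scriptstyle f_n}\\[3pt]
 Y & \longrightarrow & \Cs^{N-1}(G)
 \end{array}
\]
is $\pi_1$-injective. The bottom map is too, and therefore so is the
top map. Lemma~\ref{lem_Glue}, applied to $\Cs^N(G)=A\cup B$, now gives
both conclusions.
\end{proof}

\begin{cor}
The group $\pi_1(\Cs^N(\Ga))$ is torsion-free at every basepoint.
\end{cor}

\begin{proof}
As an open subset of the polyhedron $\Ga^N$, the space $\Cs^N(\Ga)$ has
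a finite-dimensional triangulation. A finite-dimensional CW complex of
type $K(\pi,1)$ has torsion-free fundamental group
\cite[Proposition 2.45]{Hat02}.
\end{proof}

\section{Spines of configuration spaces}

Assume for now that $\Ga$ is connected and is neither a point nor a
circle. After erasing the vertices of valency two, we may suppose that
every vertex is essential or a leaf. Again give each edge length one.
Let $X^\circ\subset\Cs^N(\Ga)$ be the set of configurations that occupy
no leaf.

The vertices of $\Ga$ and the points of $x\in X^\circ$ cut $\Ga$ into
open intervals, which we call \emph{gaps}. The \emph{size}
$\ell(g)\in(0,1]$ of a gap $g$ is its length divided by the length of
the longest gap on the same edge. A set $S$ of gaps is \emph{free} if
its members can be matched with distinct vacant essential vertices,
each vertex being an endpoint of its gap. With the convention
$\min\emptyset=1$, set
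\begin{equation}\label{eq_Lambda}
 \lambda(x):=\max_{S\ \mathrm{free}}\ \min_{g\notin S}\ \ell(g)\in(0,1],
 \qquad K:=\{x\in X^\circ:\lambda(x)=1\}.
\end{equation}
For $0\leq t\leq1$, define $r_t(x)\in X^\circ$ as follows. Points at
vertices stay fixed. The points inside each edge keep their order, and
are placed so that the lengths of the gaps on that edge become
proportional to
\begin{equation}\label{eq_Retract}
 \min\{\ell(g),\ 1-t+t\lambda(x)\}.
\end{equation}

\begin{lemma}\label{lem_Spine}
The map $(x,t)\mapsto r_t(x)$ is continuous, and $K$ is a compact
subpolyhedron of $\Ga^N$ of dimension at most $V$.
\end{lemma}

\begin{proof}
We allow gaps of length zero. Distribute the $N$ labels among the
closed edges, and order the labels on each edge. An edge carrying $k$
labels is divided into $k+1$ consecutive \emph{segments}, whose lengths
are nonnegative and sum to one. These lengths range over a product of
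simplices $P$, which maps piecewise linearly to $\Ga^N$. The finitely
many polytopes $P$ together cover $\Ga^N$.

Define the size of a segment as for a gap. The first and last segments
of an edge \emph{abut} its initial and terminal vertices, respectively.
Call a set of segments free if they can be matched with distinct
essential vertices that they abut, vacant or not. This condition
depends only on $P$.

A point of $P$ lies over $X^\circ$ exactly when its zero segments form
a free set. Indeed, this says that no zero segment lies between two
labels, none abuts a leaf, and no two abut the same vertex. At such a
point the nonzero segments are the gaps, and the zero segments must be
matched with precisely the occupied vertices. If we evaluate
(\ref{eq_Lambda}) with segments in place of gaps, only the sets $S$
containing all zero segments give a positive minimum. These sets are
exactly the free sets of gaps with the zero segments adjoined. So we
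obtain the same number $\lambda(x)$. Likewise (\ref{eq_Retract}) gives
the same configuration $r_t(x)$, because zero segments keep length
zero.

In terms of segments, both formulas are continuous on the part
$P^\circ$ of $P$ lying over $X^\circ$. The surjection
$\coprod P^\circ\times[0,1]\to X^\circ\times[0,1]$ is closed, being the
restriction to a full preimage of a map of compact Hausdorff spaces.
Hence $r$ is continuous.

For a free set $S$ of segments, let $P_S\subset P$ be the set on which
every segment outside $S$ is a longest segment of its edge. It is
defined by weak linear inequalities, so it is a compact convex
polytope. The lengths of the segments in $S$ determine all the others,
so $\dim P_S\leq|S|\leq V$. On $P_S$ all zero segments belong to $S$,
so $P_S\subset P^\circ$. By (\ref{eq_Lambda}), $K$ is the union of the
images of the finitely many polytopes $P_S$.
\end{proof}

\begin{thm}\label{thm_Ret}
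Let $\Ga$ be a graph with $V$ essential vertices, no component of which
is a circle. Then $\Cs^N(\Ga)$ strongly deformation retracts to a finite
complex of dimension at most $V$, which is a subcomplex of a
triangulation of $\Ga^N$.
\end{thm}

\begin{proof}
The space $\Cs^N(\Ga)$ is a disjoint union of products of configuration
spaces of the components of $\Ga$, and the case of a point is trivial.
So we may make the assumptions of this section. By
Lemma~\ref{lem_Spine}, it suffices to retract onto $K$.

By (\ref{eq_Retract}), $r_0$ is the identity and every $r_t$ fixes $K$
pointwise. Given $x\in X^\circ$, let $S$ attain the maximum in
(\ref{eq_Lambda}). At $t=1$ each gap outside $S$ receives the value
$\lambda(x)$ in (\ref{eq_Retract}), and no gap receives more. Thus every
gap of $r_1(x)$ outside $S$ has size one. The set $S$ is still free,
since the same vertices are vacant, and so $r_1(x)\in K$.

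It remains to clear the leaves. As $K$ is compact, there is a
$\delta\in(0,1/2)$ such that no configuration in $K$ comes within
$\delta$ of a leaf. Let $j_t:\Ga\to\Ga$ be the embedding that moves a
point at distance $s\leq\delta$ from a leaf to distance
$s+t(\delta-s)/2$, and fixes all other points. Applied to each
coordinate, $j_t$ deforms $\Cs^N(\Ga)$ into $X^\circ$ and fixes $K$.
Follow this homotopy by $r_t\circ j_1$.
\end{proof}

The retraction ignores the labels, and the labeled configuration space
covers the unlabeled one. Hence asphericity and the dimension bound
hold for unlabeled points as well.

\section{Examples}

{\sc example 1:} Place two points on different edges of the Y-shaped
graph, at distances $0<a\leq b\leq1/2$ from the center. The gaps between
these points and the center have sizes $\alpha=a/(1-a)$ and
$\beta=b/(1-b)$, and all other gaps have size one. A free set contains
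at most one gap, so $\lambda=\beta$. The map $r_1$ sends the farther
point to the midpoint of its edge, and the nearer one to distance
$\alpha/(\alpha+\beta)$ from the center. Only one parameter survives,
as Theorem~\ref{thm_Ret} requires.

\medskip\noindent
{\sc example 2:} Let $\Ga$ be connected, with $e$ edges, one essential
vertex $v$ of valency $m$, and no vertices of valency two. The isotopy
$j_t$ shows that deleting the leaves does not change the homotopy type
of $\Cs^N(\Ga)$. Then $G-v$ consists of $e$ open intervals, so
$\Cs^N(G-v)$ has $c_N=e(e+1)\cdots(e+N-1)$ components, all
contractible. Lemma~\ref{lem_Decomp} and Mayer--Vietoris give
\[
 \chi(\Cs^N(\Ga))=c_N+Nc_{N-1}-Nm\,c_{N-1}=(e+2N-Nm-1)\,c_{N-1}.
\]
For a radial tree, $e=m$, and this is the Euler characteristic computed
recursively in \cite[Proposition 4.1]{Ghr01}. For two points on a circle
with one edge attached, $e=2$ and $m=3$, so $\chi=-2$. This agrees with
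the wedge of three circles found in \cite[Example 4]{Ghr01}.

\end{document}
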